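\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Osh}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ep}{\epsilon}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Pic}{\operatorname{Pic}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\phi}{\varphi}
\renewcommand{\labelenumi}{({\em\alph{enumi}})}

\newcounter{pt}[section]
\renewcommand{\thept}{\thesection.\arabic{pt}}
\newcommand{\point}{\par\vspace{3mm}\refstepcounter{pt}\noindent{\bf \thept.} }
\newcommand{\bpoint}[1]{\par\vspace{3mm}\refstepcounter{pt}\noindent{\bf \thept. #1.} }
\newcommand{\bpf}{\par\smallskip\noindent{\em Proof:} }
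\newcommand{\epf}{\hfill$\Box$}
\numberwithin{equation}{pt}

\begin{document}
\title[Seshadri constants at an even number of points]{Seshadri constants on $\PP^1\times\PP^1$ at an even number of points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dionne and Roth computed the $r$-point Seshadri constant on $\PP^1\times\PP^1$ for outer line bundles, those whose slope lies outside an explicit interval. We prove that for every even $r\geq 10$ and every slope in that interval the Seshadri constant equals the volume bound. This determines the constant for all even $r$ and all ample line bundles, and shows that it always agrees with the value predicted by symplectic packing.

\smallskip
The difficult cases are the smallest ones. We reflect them onto a special rational surface, and control the negative curves of that surface by following an anticanonical triangle through an infinite sequence of flops.
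\end{abstract}

\maketitle

\section{Introduction}

\point
We work over $\CC$. Let $L$ be an ample line bundle on a smooth projective surface $Y$. Blow up $r$ very general points, with exceptional curves $E_1,\ldots,E_r$, and put $E=\sum E_i$. The {\em $r$-point Seshadri constant} $\ep_r(L)$ is the largest $\gamma$ for which $L-\gamma E$ is nef. (We omit pullbacks from the notation.) Nef classes have nonnegative square, so
$$\ep_r(L)\leq \eta_r(L):=\sqrt{L^2/r}.$$

\point
From now on $Y=\PP^1\times\PP^1$ and $L=\Osh_Y(e_1,e_2)$. For $r\geq 8$ let $\beta_r\leq\alpha_r$ be the roots of $t^2-\frac{r-4}{2}t+1$. Following Dionne and Roth \cite{DR}, call $L$ {\em inner} if its slope $e_2/e_1$ lies in $[\beta_r,\alpha_r]$, and {\em outer} otherwise. Equivalently, $L$ is inner when $r\geq 2(e_1+e_2)^2/e_1e_2$.

The main theorem of \cite{DR} gives $\ep_r(L)$ for outer bundles, where it is computed by $(-1)$-curves. For even $r$ we compute it for all the remaining bundles.

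\bpoint{Theorem (Seshadri constants for inner bundles)}\label{thm:main}
{\em Let $r\geq 10$ be even, and let $L=\Osh_Y(e_1,e_2)$ be ample with $e_2/e_1\in[\beta_r,\alpha_r]$. Then}
$$\ep_r(L)=\sqrt{\frac{2e_1e_2}{r}}.$$

\point
The cases $r\leq 8$ are treated in \cite[\S5]{DR}, so $\ep_r(L)$ is now known for every even $r$ and every ample $L$. In the space spanned by the two fibre classes and $E$, the boundary of the nef cone is round over the whole interval $[\beta_r,\alpha_r]$, as the SHGH conjecture predicts. The constant of an inner bundle is irrational unless $2re_1e_2$ is a square. Comparing with the formulas for the symplectic packing constant $\nu_r(L)$ in \cite[\S1, \S7]{DR} gives
$$\nu_r(L)=\frac{r\,\ep_r(L)^2}{L^2}\qquad\mbox{for all even $r$ and all ample $L$.}$$

\point
Most of the work lies in the cases $r=10,12,14,16$, which rest on the next theorem. A {\em square-zero class} will mean a real class $\xi$ with $\xi^2=0$ which is positive on ample classes. A {\em weak del Pezzo surface} is a smooth surface with $-K$ nef and big.

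\bpoint{Theorem (Five points on a quartic del Pezzo surface)}\label{thm:five}
{\em Let $S_4$ be any weak del Pezzo surface of degree $4$, and $M$ a real class on $S_4$ which is nonnegative on every $(-2)$-curve. On the blowup of $S_4$ at five very general points let
$$\xi=M-nE_0-m(E_1+E_2+E_3+E_4),\qquad m>0,$$
be a square-zero class. If $K\cdot\xi>\frac25m$, then $\xi$ is nef.}

\smallskip
To prove this we reflect $\xi$ to a class $\xi'$ with $K\cdot\xi'=0$, on a surface which contains a $(-3)$-curve. On the blowup of $\PP^2$ at ten very general points such a class is nef, as one sees by moving the points onto a smooth cubic \cite{dF}. The $(-3)$-curve prevents that specialization. We degenerate to a triangle of rational curves instead, and flop repeatedly, keeping track of the first-order terms of the degeneration. Their valuations form a vector in a space of signature $(1,10)$, which changes only by orthogonal projections. Elementary hyperbolic geometry then shows that the process never breaks down.

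\bpoint{Relation with other work}
For each $r\geq 9$, Dionne and Roth found some inner bundles with $\ep_r(L)=\eta_r(L)$, by a reflection method based on an estimate of Petrakiev \cite{P}. Laface and Ugaglia \cite{LU} added $\Osh_Y(1,1)$ for $r=10$. Malara, Merta, Szpond and Zieli\'nski \cite{MMSZ} added $\Osh_Y(n-4,1)$ for $r=2n$ with $n\geq5$ odd.

OpenAI proved Nagata's conjecture \cite{O1}, and proved that $\ep_r(L)=\eta_r(L)$ on any polarized surface once $r$ is large in terms of $L$ \cite{O2}. The explicit thresholds in \cite{Br,I} are at least $L^2$, so for fixed $r$ they apply to finitely many slopes.

We borrow from these papers in three places. The case $r\geq 18$ follows quickly from OpenAI's result on triangles, in the form given by Ito \cite{I}. Lemma \ref{lem:theta} adapts the degeneration of theta functions in \cite{O1} (see also \cite{T}). Finally, the plan of reflecting to a $K$-trivial class, and then using growth of exponents to keep a sequence of Cremona transformations nondegenerate, is that of \cite{DR} and \cite{LU}. There a single transformation is iterated and a single ray is obtained, whereas we need an open set of rays.

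\bpoint{Limitations of this paper}
The complete statement one wants is that the displayed formula for $\nu_r(L)$ holds for odd $r$ as well. We do not prove this. The SHGH conjecture also suggests that $K\cdot\xi\geq0$ should suffice in Theorem \ref{thm:five}, but our degeneration only reaches $K\cdot\xi>\frac25m$.

\bpoint{Organization of the paper}
In \S\ref{sec:spec} we collect some specialization arguments. In \S\ref{sec:large} we reduce Theorem \ref{thm:main} to a fundamental domain and settle $r\geq18$, and in \S\ref{sec:small} we settle the other values of $r$ using Theorem \ref{thm:five}. The rest of the paper proves Theorem \ref{thm:five}: \S\ref{sec:reflection} contains the reflection, \S\ref{sec:flops} the flops, and \S\ref{sec:walk} the proof that the reflected class is nef.

\section{Specializations and polygons}\label{sec:spec}

\bpoint{Specializing the points}\label{sec:semicont}
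In a family of blowups over an irreducible base, each integral class is effective on a closed set. Hence a real class which is nef on one geometric fibre is nef on the very general fibre. We use this constantly, allowing infinitely near points. In particular the nef cone of a very general blowup of $\PP^2$ or $Y$ is invariant under the usual Weyl group of Cremona transformations.

\bpoint{Replacing one point by four}\label{sec:four}
If a nef class has multiplicity $2$ at a point, it remains nef when that point is replaced by four very general points of multiplicity $1$. This is a case of Biran's gluing construction \cite{Bi}. One degenerates to the normal cone of the point and puts the four points on the exceptional plane, where the class restricts to a pencil of conics.

\bpoint{Tight polygons}\label{sec:tight}
Call a rational convex polygon $P\subset\RR^2$ {\em $r$-tight} if, for every $k\geq1$, no nonzero Laurent polynomial with exponents in $kP$ has multiplicity greater than $k$ at each of $r$ very general points of $(\CC^*)^2$.

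Suppose that $P$ has area $r/2$, and let $L_P$ be its class on a resolution of the associated toric surface. Then $P$ is $r$-tight if and only if the square-zero class $\xi=L_P-E$ is nef. Indeed, a nef class is nonnegative on effective divisors. Conversely, if $\xi\cdot C<0$ for a curve $C$, then $\xi-\delta C$ has positive square for small $\delta>0$. Thus $\xi$ is big, so $\xi-\delta'E$ is big for small $\delta'>0$, and $P$ is not tight.

\bpoint{Lemma (cf.\ Dumnicki \cite{Du})}\label{lem:cut}
{\em If a rational line cuts $P$ into an $r_1$-tight polygon and an $r_2$-tight polygon, then $P$ is $(r_1+r_2)$-tight.}

\bpf
Divide the lattice points of $kP$ into sets $A_1$, $A_2$, contained in the two scaled pieces, so that an integral linear form $\ell$ is strictly larger on $A_2$ than on $A_1$. Write the vanishing conditions using logarithmic derivatives. At the $i$-th group of points choose $|A_i|$ conditions which are independent on the monomials of $A_i$. Move the second group by the one-parameter subgroup $t^{\ell}$. The determinant of all the chosen conditions is then a Laurent polynomial in $t$, whose leading coefficient is the product of the two nonzero minors. \epf

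\bpoint{Lemma}\label{lem:triangle}
{\em Let $T$ be a triangle of area $r\delta^2/2$ whose projection to the first axis has length $\delta$. Suppose that $g(x,y)\neq0$ has exponents in $T$, and has multiplicity at least $m$ at $r$ points of $(\CC^*)^2$ with distinct second coordinates $y_1,\ldots,y_r$. Then $m\leq\delta$.}

\bpf
Write $g=g_1\prod(y-y_i)^n$ with $n$ maximal. If $x^j$ occurs in $g_1$, then the vertical chord of $T$ over $j$ has length at least $rn$. The longest such chord has length $r\delta$, so these $j$ lie in an interval of length $\delta-n$. For some $i$ the polynomial $g_1(x,y_i)$ is nonzero, and it has a nonzero root of multiplicity at least $m-n$. Hence $m-n\leq\delta-n$. \epf

\section{Even $r$, $r\geq18$}\label{sec:large}

\bpoint{A fundamental domain}\label{sec:domain}
Write $(a,b;m_1,m_2,\ldots)$ for the class of bidegree $(a,b)$ with the indicated multiplicities, using exponents for repetitions. Let $r\geq10$ be even. Theorem \ref{thm:main} follows if every square-zero class $\xi=(a,b;m^r)$ with $K\cdot\xi=rm-2a-2b\geq0$ is nef. The nef cone is closed and rational points are dense on the conic $2ab=rm^2$, so we may assume that $\xi$ is integral and $K\cdot\xi>0$. This inequality reads $\frac1a+\frac1b<\frac1m$, so $a,b>m$.

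Nefness and $K\cdot\xi$ are unchanged by exchanging $a$ and $b$. They are also unchanged by the elementary transformation at all $r$ points \cite[\S3]{DR},
$$(a,b;m^r)\longmapsto\bigl(a,\,b+\tfrac r2a-rm;\,(a-m)^r\bigr).$$
If $a<2m$ this lowers the positive integer $m$, so after finitely many steps $2m\leq a\leq b$. After scaling, it remains to prove that
\begin{equation}\label{eqn:goal}
(a,b;1^r)\mbox{ is nef for all rational $a,b$ with $2\leq a\leq b$ and $ab=r/2$.}
\end{equation}
Equivalently, the $b\times a$ rectangle is $r$-tight.

\bpoint{The case $b\geq3$}
We use the following result of OpenAI, in the form of \cite[Proposition 8.1 and (2.8)]{I}: if $a\geq2$ and $b\geq3$ are rational and $n=ab$ is an integer, then the polarized toric surface of the triangle with vertices $(0,0)$, $(b,0)$, $(0,a)$ has $n$-point Seshadri constant $1$. In other words, this triangle is $n$-tight.

A diagonal cuts the rectangle into two such triangles, so Lemma \ref{lem:cut} proves \eqref{eqn:goal} whenever $b\geq3$. This includes every case with $r\geq18$.

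\section{Small $r$ ($10\leq r\leq16$)}\label{sec:small}

In this section we assume Theorem \ref{thm:five} and prove \eqref{eqn:goal} for $b<3$. We put $c=a+b$.

\bpoint{Points in pairs}\label{sec:pairs}
The quotient of $Y$ by $(x,y)\mapsto(-x,-y)$ has four nodes, and its minimal resolution $S_4$ is a weak del Pezzo surface of degree $4$. A class of bidegree $(a',b')$ descends to a class $M$ orthogonal to the $(-2)$-curves, with $M^2=a'b'$ and $-K\cdot M=a'+b'$. Pulling back Theorem \ref{thm:five}, and using \S\ref{sec:semicont}, we find that a square-zero class $(a',b';n^2,m^8)$ with $m>0$ is nef provided that
$$4m+n-a'-b'>\tfrac25m.$$

\bpoint{$\mathbf{r=10}$}
Here $2\leq a\leq\sqrt5$, so $c\leq\frac92$. Apply \S\ref{sec:pairs} with $m=n=1$.

\bpoint{$\mathbf{r=16}$}
Here $\frac83<a\leq\sqrt8$, so $5<c<\frac{17}3$. By \S\ref{sec:four} it suffices to treat $(a,b;2^2,1^8)$. The curves of bidegree $(1,1)$ through the first two points form a ruling. Elementary transformations of this ruling at the other eight points take the class to
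$$\bigl(a+4c-24,\ b+4c-24;\ (4c-22)^2,\ (c-5)^8\bigr).$$
Now $m=c-5<\frac23$ and $4m+n-a'-b'=6-c>\frac13$, so \S\ref{sec:pairs} applies.

\bpoint{$\mathbf{r=14}$}\label{sec:14}
Here $\frac73<a\leq\sqrt7$. Put $d=\frac b2+\frac a4$. The line $2x+y=2d$ cuts $[0,b]\times[0,a]$ into two trapezoids exchanged by the central symmetry. By Lemma \ref{lem:cut} it suffices to show that one of them is $7$-tight.

This trapezoid is the triangle $x,y\geq0$, $2x+y\leq2d$ with the corner $y>a$ removed. The triangle gives the class $dA$ on $\FF_2$, where $A$ is the hyperplane class of the quadric cone. Removing the corner blows up a general tangent vector, with exceptional classes $E'$, $E''$. So we must show that
$$\xi=dA-(d-\tfrac a2)(E'+E'')-(E_1+\cdots+E_7)$$
is nef. Blowing up $\FF_2$ at the tangent vector and at two of the points gives a weak del Pezzo surface of degree $4$, whose two $(-2)$-curves are orthogonal to $\xi$. We have $K\cdot\xi=7-b-\frac32a$. For $a\leq\frac{13}5$ this exceeds $\frac25$, and Theorem \ref{thm:five} applies with $m=1$.

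For $a\geq\frac{13}5$ we first apply the Bertini involution of the blowup of $\FF_2$ at the seven points. It moves the tangent vector to another general one. It acts on classes orthogonal to the $(-2)$-curve by
\begin{equation}\label{eqn:bertini}
\lambda\longmapsto 2(K\cdot\lambda)K-\lambda.
\end{equation}
The seven multiplicities become $m=4b+2a-15>0$, and $K\cdot\xi$ is unchanged. The quantity $5K\cdot\xi-2m=65-\frac{91}a-\frac{23}2a$ equals $\frac1{10}$ at $a=\frac{13}5$ and increases on $[\frac{13}5,\sqrt7]$. So Theorem \ref{thm:five} applies again.

\bpoint{$\mathbf{r=12}$, $\mathbf{a\geq12/5}$}
Here $2\sqrt6\leq c\leq\frac{49}{10}$. By \S\ref{sec:four} it suffices to treat $\xi=(a,b;2,1^8)$. On $\PP^2$ this class has degree $c-2$ and multiplicities $a-2$, $b-2$, $1^8$. By \eqref{eqn:bertini}, the Bertini involution of the last eight points changes their multiplicities to $m=6c-29\in(0,\frac25]$. Since $K\cdot\xi=10-2c\geq\frac15$, Theorem \ref{thm:five} applies.

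\smallskip
As $a\to2$ this value of $K\cdot\xi$ tends to zero, and we need a different argument. Put $h=a/2$ and
$$P(\nu,\nu',B)=\{(x,y)\,:\,0\leq y\leq h,\ \ x+\nu y\geq0,\ \ x+\nu'y\leq B\}.$$

\bpoint{Lemma}\label{lem:theta}
{\em Let $a<b$. If $P(\nu,\nu+8,2c)$ is $r$-tight for some rational $\nu$, then so is the $b\times a$ rectangle.}

\bpf
Take $k$ sufficiently divisible. Let $D\subset Y$ be a smooth curve of bidegree $(2,2)$, with normal bundle $N$. Under deformation to the normal cone, the sections of $\Osh_Y(ka,kb)$ degenerate to a subspace of
$$\bigoplus_{0\leq j\leq kh}H^0\bigl(D,\Osh_D(ka,kb)\otimes N^{-j}\bigr)z^j,$$
where $z$ is the fibre coordinate on $N$. Injectivity of evaluation on jets is an open condition. So it suffices to find $D$, and $r$ points of $N$, such that no nonzero element of this sum has multiplicity greater than $k$ at all of the points.

Take $D=\CC^*/q^{\ZZ}$ with $q>0$ small. The functions with $\theta(qx)=\pm q^{g}x^{-d}\theta(x)$ are the sections of a line bundle of degree $d$. Their Laurent coefficients satisfy $\theta_{n+d}=\pm q^{n-g}\theta_n$. Hence, for $d>0$, this space converges as $q\to0$ to a space of Laurent polynomials with exponents in $[g,g+d]$.

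Embed $D$ in $Y$ by two such bundles of degree $2$, with opposite signs, and with exponents $g_1,g_2$ satisfying $ag_1+bg_2=0$ and $2g_1+2g_2=\nu$. The $j$-th summand then has $g=-j\nu$ and $d=2kc-8j>0$. The sum therefore converges to a space of polynomials with exponents in $kP(\nu,\nu+8,2c)$, and we conclude by openness again. \epf

\bpoint{$\mathbf{r=12}$, $\mathbf{a<12/5}$}
Put $\delta=h-1\in(0,\frac15)$, and
$$e=6\delta^2/h<\delta,\qquad \lambda_1=\delta/h,\qquad\lambda_2=(\delta-e)/h.$$
Take $\nu=1-\lambda_1$ in Lemma \ref{lem:theta}, and cut along $x+(5+\lambda_2)y=5$. Up to an integral affine transformation, the two pieces are
$$P(1-\lambda_1,\,5+\lambda_2,\,5)\qquad\mbox{and}\qquad P(1+\lambda_2,\,5-\lambda_1,\,2c-5).$$
Using $2c=4h+6/h$, one checks that both have the form $P=P(\nu,\nu',B)$ with $0<\nu,\nu'<6$ and $B-6+h(6-\nu')=e$. By Lemma \ref{lem:cut} it suffices to show that they are $6$-tight.

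Suppose that $P$ is not. After taking a power and multiplying by a monomial, we get $k$ with $kh\in\ZZ$, and $g(x,z)\neq0$ with exponents in the interior of $kP$, having multiplicity at least $k$ at the six points $(\zeta,1)$, $\zeta^6=1$. Put
$$g^*(x,w)=(x^6-1)^{-k}(w-1)^{kh}\,g\Bigl(x,\frac{w-x^6}{w-1}\Bigr).$$
Expand $g$ in powers of $z-1=(1-x^6)/(w-1)$. This shows that $g^*$ is a Laurent polynomial with multiplicity at least $k\delta$ at the points $(\zeta,1)$. Taking orders for the weights $(1,\nu)$, and degrees for the weights $(1,6-\nu')$, shows that each monomial $x^iw^j$ of $g^*$ satisfies
$$j\geq0,\qquad i+\nu j>0,\qquad i+(6-\nu')j<ke.$$

Now use the variables $x$ and $y=w/x$, in which this monomial is $x^Iy^j$ with $I=i+j$. For the first piece the inequalities become $j\geq0$ and $\lambda_1j<I<ke+\lambda_2j$. For the second they are the mirror image of these. So the exponents lie in a strictly smaller homothetic copy of the triangle with vertices $(0,0)$, $(ke,0)$, $(k\delta,kh)$, or of its mirror image. That triangle has width $k\delta$ and area $3(k\delta)^2$, and the six points have distinct $y$-coordinates. This contradicts Lemma \ref{lem:triangle}, and completes the deduction of Theorem \ref{thm:main} from Theorem \ref{thm:five}. \epf

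\section{A Petrakiev reflection}\label{sec:reflection}

The reflection theorem of \cite[\S8]{DR} excludes rational curves of odd self-intersection. The following local estimate lets us reflect in a $(-3)$-curve which meets two $(-2)$-curves.

\bpoint{Lemma}\label{lem:A3}
{\em Let $B_1,B,B_2$ be a chain of $(-2)$-curves on a smooth projective surface $Z$. Put $\bar B=B+\frac12(B_1+B_2)$, and let $q\in B\setminus(B_1\cup B_2)$. Suppose that for every point of $Z$, the line bundle $C$ has a nonzero section of multiplicity at least $n$ at that point. Then $C$ has a nonzero section which has multiplicity at least $n$ at $q$, and vanishes to order at least $n-C\cdot\bar B$ along $B$.}

\bpf
Contract the chain to the singularity $uv=w^4$. Then $x=u/w^2$ and $w$ are coordinates near $q$, the curve $B$ is $w=0$, and we may assume that $q=(1,0)$. Choose a holomorphic family of sections $\sigma_t$ with $\sigma_0\neq0$, such that $\sigma_t$ has multiplicity at least $n$ at $(1,t)$. Let $l$ be the order of $\sigma_0$ along $B$.

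The local class group is $\ZZ/4$. So $4C$ plus a combination of the three curves is pulled back from the contraction, and the coefficient of $B$ in that combination is $4C\cdot\bar B$. Thus $\sigma_t^4$ is given by a function of $(u,v,w,t)$. Its order $d$ for the weights $(2,2,1,1)$ is at most $4(l+C\cdot\bar B)$.

Setting $t=1$ in its leading form gives a nonzero combination of monomials $x^iw^j$ with $2|i|\leq j\leq d$, of multiplicity at least $4n$ at $(1,1)$. Lemma \ref{lem:triangle}, with $r=1$, gives $4n\leq d$. \epf

\bpoint{The special surface}\label{sec:special}
In the situation of Theorem \ref{thm:five}, let $S$ be the blowup of $S_4$ at a general point, with exceptional curve $E_0$. It has the same $(-2)$-curves as $S_4$, and its anticanonical model is a cubic surface with rational double points. A general tangent plane cuts out an irreducible nodal curve $N\in|-K_S|$, whose node does not lie on $E_0$.

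Let $X$ be obtained from $S$ by blowing up the node ($E_1$), the direction of one branch there ($E_2$), a very general point of $N$ ($E_3$), and a very general direction at that point ($E_4$). Here $E_i$ denotes the total transform. Then $X$ contains the chain of smooth rational curves
$$B_1=E_1-E_2,\qquad G=N-2E_1-E_2-E_3,\qquad B_2=E_3-E_4,$$
of self-intersections $-2,-3,-2$. Put $\bar G=G+\frac12(B_1+B_2)$ and $\kappa=K\cdot\xi$. One computes $\bar G^2=-2$, $K\cdot\bar G=1$ and $\xi\cdot\bar G=-\kappa$. The reflection of $\xi$ in $\bar G$ is therefore the square-zero class $\xi'=\xi-\kappa\bar G$, and
$$K\cdot\xi'=\xi'\cdot B_1=\xi'\cdot B_2=0,\qquad\xi'\cdot G=\kappa.$$

\bpoint{Proposition}\label{prop:nef}
{\em If $\kappa>\frac25m$, then $\xi'$ is nef on $X$.}

\smallskip
The proof occupies \S\ref{sec:flops} and \S\ref{sec:walk}.

\point
{\em Proof of Theorem \ref{thm:five}.}
Contract $E_0\subset X$ to a point $q$ of a surface $Z$. The image $B$ of $G$ is a $(-2)$-curve through $q$, and $\bar G=\bar B-E_0$. By \S\ref{sec:semicont} it suffices to show that $\xi$ is nef on the blowup of $Z$ at a very general point.

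We have $\xi\cdot E_0=\xi'\cdot E_0+\kappa>0$. Let $C'=C-lE_0$ be the class of any other irreducible curve on that blowup. By Lemma \ref{lem:A3}, $C'$ is represented on $X$ by an effective divisor containing $G$ with multiplicity at least $l-C\cdot\bar B=-C'\cdot\bar G$. Since $\xi'$ is nef, $\xi'\cdot C'\geq-\kappa\,C'\cdot\bar G$. This says that $\xi\cdot C'\geq0$. \epf

\section{Flopping an anticanonical triangle}\label{sec:flops}

Let $k$ be an algebraically closed field of characteristic zero. A {\em family} is a smooth projective family $\cX$ of rational surfaces over $k[[s]]$, with special fibre $X_0$. For a class $\rho$ of square $-2$ (a {\em root}) we write $R_\rho(\lambda)=\lambda+(\lambda\cdot\rho)\rho$.

\bpoint{Obstructions}
Let $C\subset X_0$ be a smooth curve, and fix a lift modulo $s^2$ of a dense open subset of $C$. Subtracting it from a lift defined near a point $P\in C$ gives a rational normal vector field $n_P$. For a section $\theta$ of $K_{X_0}|_C$, contract with $n_P$ and put
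$$o_C(\theta)=-\sum_{P\in C}\Res_P(\iota_{n_P}\theta).$$
By the residue theorem this does not depend on the choices. It vanishes if $C$ lifts to $\cX$.

\bpoint{Flops}\label{sec:flop}
We recall the flop of a $(-2)$-curve $B\subset X_0$ (see \cite{R}). Given a coordinate $t$ on $B$, the formal neighbourhood of $B$ in $\cX$ has charts $(t,p)$ and $(\tilde t,\tilde p)$, with
$$\tilde t=1/t,\qquad\tilde p=-t^2p-Ht,\qquad H=hs+\cdots\in sk[[s]].$$
The flop $\cX^+$ is obtained by replacing $t$ and $\tilde t$ by $t+H/p$ and $\tilde t+H/\tilde p$, which changes $H$ to $-H$. It has the same generic fibre and the same special fibre as $\cX$. If $H\neq0$, the specialization map on Picard groups changes by $R_B$. If $H=0$, then $\cX^+=\cX$ and $B$ lifts to a $(-2)$-curve on the generic fibre.

The form $\Omega=dt\wedge dp=d\tilde t\wedge d\tilde p$ trivializes $K_{X_0}|_B$. The charts give three formulas.
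\begin{enumerate}
\item $o_B(\Omega)=h$, and this becomes $-h$ after the flop. Indeed, the lift $p=0$ has $n_\infty=(h/\tilde t)\partial_{\tilde p}$.
\item If $C$ meets $B$ transversally at a single point $P$, the flop adds $h\cdot(\theta/\Omega)(P)$ to $o_C(\theta)$. Indeed, it adds $-(h/p)\partial_t$ to $n_P$.
\item Blow up a section with $t=q+\cdots$ and $p=p_1s+\cdots$, and let $B'$ be the proper transform of $B$. If $\psi(t)$ has at most a simple pole at $q$ and no other pole, then
$$o_{B'}(\psi\Omega)=h\,\psi(\infty)+p_1\Res_q(\psi\,dt).$$
Indeed, there is now the extra term $n_q=p_1\partial_p$.
\end{enumerate}

\bpoint{Models}\label{sec:models}
Fix a family whose geometric generic fibre $X$ has $K^2=-1$. The lattice $\Lambda=K^\perp\subset\Pic X$ is even and unimodular, of signature $(1,9)$. Let $W(X)$ be the group generated by reflections in the $(-2)$-curves of $X$, and let $\Phi$ be the union of the orbits of these curves. We use two standard facts about reflection groups. If $\rho\in\Phi$, then $\rho$ or $-\rho$ is effective. A $W(X)$-translate of a nef class is a nef class plus a nonnegative combination of $(-2)$-curves.

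Let $C_1,C_2\in\Lambda$ be roots with $C_1\cdot C_2=1$. Put $C_0=-K-C_1-C_2$, so that $C_0^2=-3$, and let $F\subset\Lambda$ be the orthogonal complement of $C_1$ and $C_2$. A {\em model} for $(C_1,C_2)$ is a family with generic fibre $X$, together with an identification $\Pic X=\Pic X_0$, subject to three conditions.
\begin{itemize}
\item The identification differs from specialization by an element of $W(X)$.
\item The classes $C_0,C_1,C_2$ are smooth rational curves on $X_0$, forming a triangle $D$.
\item The number $\sigma$ defined below is nonzero.
\end{itemize}

We attach two kinds of data to a model. The first is the usual period map. Choose a coordinate $t$ on $C_0$ which is $0$ at $C_0\cap C_1$ and $\infty$ at $C_0\cap C_2$. Identify $\Pic^0D$ with $k^*$ by sending $\Osh_D(P-P')$ to $t(P')/t(P)$, for $P,P'\in C_0$. Restriction to $D$ gives a homomorphism
$$\phi\colon F\longrightarrow k^*.$$

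For the second, note that $K|_D$ has multidegree $(1,0,0)$. It therefore has a nonzero section $\theta$, unique up to scale, which vanishes at just one point of $C_0$, away from the nodes. Write $\theta|_{C_0}=\theta'+\theta''$, where $\theta'$ vanishes at $t=\infty$ and $\theta''$ at $t=0$. Put
$$u=o_{C_0}(\theta'),\quad v=o_{C_0}(\theta''),\quad h_i=o_{C_i}(\theta),\quad\sigma=u+h_1+h_2+v,$$
and
$$c_1=\frac u\sigma,\qquad c_2=\frac{u+h_1}\sigma,\qquad c_3=\frac{u+h_1+h_2}\sigma=1-\frac v\sigma.$$

When we flop a model along a $(-2)$-curve $B$ we always change the identification by $R_B$. This is allowed even when $H=0$, since then $R_B\in W(X)$.

\bpoint{Lemma}\label{lem:interior}
{\em Suppose that $(C_1,C_2)$ has a model, and let $z\in F$ be a nonzero class in the closed positive cone.
\begin{enumerate}
\item There is a model with the same $\phi$ and $c_i$ for which $z$ is nef on $X_0$. If $z$ is primitive and $z^2=0$, then in this model $K+z$ is a $(-1)$-curve meeting $C_0$.
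\item If $\rho\in\Phi$ and $\rho\cdot z=0$, then $\rho\cdot C_1\equiv\rho\cdot C_2\pmod3$.
\item If $\rho\in\Phi\cap F$, then $\phi(\rho)=1$.
\end{enumerate}}

\bpf
({\em a}) By adjunction, a negative curve on $X_0$ not contained in $D$ is either a $(-1)$-curve or a $(-2)$-curve disjoint from $D$. For a $(-1)$-curve $C$ the class $C-K$ is effective of square zero, so $z\cdot C\geq0$. Flopping a $(-2)$-curve disjoint from $D$ changes neither $\phi$ nor the $c_i$. If $z$ is negative on the curve, the flop lowers the degree of $z$ with respect to a fixed ample class on $X_0$. So finitely many flops make $z$ nef.

Now let $C$ be an irreducible curve with $z\cdot C=0$ which meets $D$ but is not contained in it. By the Hodge index theorem $C$ is a $(-1)$-curve, $z^2=0$, and $z$ is proportional to the primitive class $C-K$. In particular $C$ meets only $C_0$. If $z$ is primitive and $z^2=0$, then $K+z$ is effective by Riemann--Roch, orthogonal to $z$, and positive on $D$. So it has such a component $C$, and $C=K+z$.

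({\em b}) One of $\pm\rho$ is effective on $X_0$, and its components are orthogonal to $z$. By the description just given, each of them has intersection with $C_1-C_2$ divisible by $3$.

({\em c}) Choose $z$ orthogonal to $\rho$ with $z^2>0$. The components now lie in $D$ or are disjoint from $D$. Since $\rho\in F$ and $D$ is negative definite, none lies in $D$. \epf

\bpoint{Proposition (Three moves)}\label{prop:moves}
{\em Suppose that $(C_1,C_2)$ has a model.
\begin{enumerate}
\item For $i=1,2$, the image of $(C_1,C_2)$ under $R_{C_i}$ has a model with the same $\phi$, and with $c_i$ and $c_{i+1}$ exchanged. If $C_i\in\Phi$, then $c_i=c_{i+1}$.
\item Let $f\in F$ be a primitive square-zero class, and put $\Gamma=f-C_1-C_2$. If $c_1\neq0$ and $c_3\neq1$, then the image of $(C_1,C_2)$ under $R_\Gamma$ has a model with
$$c_1^+=\phi(f)(c_3-1),\qquad c_2^+=c_2,\qquad c_3^+-1=c_1/\phi(f),$$
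$$\phi^+(R_\Gamma\lambda)=\phi(\lambda)\,(c_1^+/c_1)^{\lambda\cdot f}\quad\mbox{for }\lambda\in F.$$
If $\Gamma\in\Phi$, then $c_1^+=c_1$.
\end{enumerate}}

\bpf
({\em a}) Flop $C_1$. By \S\ref{sec:flop}, $(u,h_1,h_2,v)$ becomes $(u+h_1,-h_1,h_2+h_1,v)$. If $C_1\in\Phi$, then the rigid curve $C_1$ is the limit of an effective divisor on $X$, so $h_1=0$. The case of $C_2$ is the same.

({\em b}) By Lemma \ref{lem:interior} we may assume that $K+f$ is a $(-1)$-curve, meeting $C_0$ at $t=q\in k^*$. Contract it in the family to a section. The image of $C_0$ is a $(-2)$-curve of class $\Gamma$. We flop this curve and then blow up the section again.

In the notation of \S\ref{sec:flop}, scale $\theta$ so that $\theta=\frac{t-g}{t-q}\Omega$ on $C_0$. Since $f|_D=\Osh_D(q-g)$, we have $\mu:=\phi(f)=g/q$. Also $\theta'=\frac{-g}{t-q}\Omega$ and $\theta''=\frac{t}{t-q}\Omega$, so
$$u=-gp_1,\qquad v=h+qp_1.$$
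By hypothesis $u,v\neq0$. Hence $p_1\neq0$, and after the flop the section meets the curve at
$$q^+=q+h/p_1=v/p_1\in k^*.$$
This is not a node, so blowing up gives a triangle of the required kind. (If $H=0$, the lifted curve misses the section on the generic fibre, because $p_1\neq 0$. It is therefore a $(-2)$-curve on $X$.)

The new section $\theta^+$ equals $\frac{t-\mu q^+}{t-q^+}\Omega$ on $C_0$, and equals $\theta$ on $C_1$ and $C_2$. The formulas of \S\ref{sec:flop} give
$$u^+=-\mu v,\qquad v^+=-u/\mu,\qquad h_1^+=h_1+\mu h,\qquad h_2^+=h_2+h.$$
It follows that $u+h_1$ and $v+h_2$ are unchanged, and hence so is $\sigma$. This gives the $c_i^+$. The class $\lambda$ has multiplicity $\lambda\cdot f$ at the section, so its period is multiplied by $(q^+/q)^{\lambda\cdot f}$. Here $q^+/q=-\mu v/u=c_1^+/c_1$. Finally, if $\Gamma\in\Phi$ then the flopped curve lifts, so $h=0$ and $q^+=q$. \epf

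\section{Square-zero nef classes via flops}\label{sec:walk}

We now prove Proposition \ref{prop:nef}, keeping the notation of \S\ref{sec:special}.

\bpoint{The first model}\label{sec:first}
Let $k$ be the field of Puiseux series over $\CC$, with valuation $\val$, and choose $\gamma\in k$ with $\val\gamma=-1$. Take local coordinates $x_1,x_2$ at the node in which $N$ is $x_1x_2=0$. Over $k[[s]]$, blow up the point $(s,0)$ and the direction of slope $\gamma s$ there; these give $E_3$ and $E_4$. The last chart has coordinates $(x,\tau)$, with
$$x_1=s+x,\qquad x_2=\gamma sx+\tau x^2.$$
The node, with the direction of the branch $x_1=0$, becomes the subscheme $x+s=(\tau-\gamma)^2=0$. Blow up its two points in turn, to get $E_1$ and $E_2$. The geometric generic fibre is a surface as in \S\ref{sec:special}. By \S\ref{sec:semicont} we may take it to be $X$.

On the special fibre, the curves
$$C_0=E_4-E_1-E_2,\qquad C_1=B_2,\qquad C_2=N-2E_3-E_4$$
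form an anticanonical triangle. The curve $C_0$ is $x=0$; it meets $C_1$ at $\tau=\infty$ and $C_2$ at $\tau=0$. The classes $f_0=E_2-K$ and $f_0+B_1$ span a hyperbolic plane $U$, and comparing discriminants gives $F=U\oplus K_S^\perp\cong U\oplus\mathsf E_6$. We put
$$z_0=2f_0+B_1=2D+B_1+2E_2.$$
This divisor is nonnegative on each of its components. So $z_0$ is nef on $X_0$, and hence on $X$.

We compute the data of this model. Take an anticanonical curve of $S$ which is smooth at the node and tangent to the branch $x_2=0$. Since $N^2=3$, it meets $N$ nowhere else, and has local equation $x_2=\tau_0x_1^2+\cdots$ with $\tau_0\in\CC^*$. Let $\Omega'$ be the $2$-form with a pole along this curve, scaled to equal $dx\wedge d\tau/(\tau-\tau_0)$ along $x=0$. Then $\theta=\Omega'$ on $C_1$ and $C_2$, and
$$\theta=\frac{\tau-\gamma^2/\tau_0}{(\tau-\gamma)^2}\,dx\wedge d\tau\quad\mbox{on }C_0.$$
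Taking $t=1/\tau$, we get $\phi(f_0)=\tau_0/\gamma$. Also $\phi(B_1)=1$, and $\phi$ takes values in $\CC^*$ on $K_S^\perp$. Thus
\begin{equation}\label{eqn:period}
\val\phi(\lambda)=z_0\cdot\lambda\quad\mbox{for all }\lambda\in F.
\end{equation}

For $C_0$ we use the lift $x=0$. Its only contribution is $n=-\partial_x$ at $\tau=\gamma$, which gives $u=1$ and $v=0$. The curve $C_1$ lifts, so $h_1=0$. For $C_2$ we use the lift $N$. The branch $x_2=0$ is $\tau=-\gamma s/x$, and contributes $-\gamma/\tau_0$. The other branch is $x/x_2=-s/x_2$, and contributes $-1$, since $\Omega'=d(x/x_2)\wedge dx_2$ at that point. Hence $\sigma=-\gamma/\tau_0\neq0$, and
\begin{equation}\label{eqn:c}
c_1=c_2=-\tau_0/\gamma,\qquad c_3=1.
\end{equation}

\bpoint{Chambers}\label{sec:chambers}
Let $A=\ZZ C_1+\ZZ C_2$ and $\Lambda_0=F\oplus A$. This is the index $3$ sublattice of $\Lambda$ defined by $\lambda\cdot C_1\equiv\lambda\cdot C_2\pmod3$. The reflections in its roots generate a group $W_0$, whose mirrors cut the positive cone of $\Lambda_\RR$ into chambers.

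Vinberg's algorithm \cite{V}, started at $f_0$, produces eleven roots. Seven form an $\tilde{\mathsf E}_6$ diagram in $F$. Three more, $C_1$, $C_2$ and $\Gamma=f_0-C_1-C_2$, form an $\tilde{\mathsf A}_2$ diagram. The last is $B_1\in F$, which is joined to $\Gamma$ and to one end of $\tilde{\mathsf E}_6$. All edges are simple, and the maximal parabolic subdiagrams have type $\tilde{\mathsf E}_6+\tilde{\mathsf A}_2$ or $\tilde{\mathsf E}_8$, of rank $8$. By Vinberg's criterion these roots bound a chamber of finite volume. Its closure contains $z_0$.

Define $\omega_1,\omega_2,\omega_3\in A_\QQ$ by
$$\omega_1-\omega_2=C_1,\qquad\omega_2-\omega_3=C_2,\qquad\omega_1+\omega_2+\omega_3=0.$$
Then $\omega_i^2=-\frac23$, $\omega_i\cdot\omega_j=\frac13$ for $i\neq j$, and each $\omega_i$ pairs integrally with $\Lambda_0$. Translating by $W_0$, every chamber gets its own $C_1$, $C_2$, $F$, $\omega_i$, square-zero class $f$, and root $\Gamma=f-\omega_1+\omega_3$. Inside the chamber $z\cdot\omega_1>0>z\cdot\omega_3$. Eight of its facets belong to roots of $F$, and crossing one of these does not change $(C_1,C_2)$. The other three correspond to the moves of Proposition \ref{prop:moves}.

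Let $O$ be the $W_0$-orbit of $\omega_1$. Give $\Lambda_\RR\oplus\RR$ the form of signature $(1,10)$ in which the sum is orthogonal and $(0,1)^2=-\frac13$. For $\omega\in O$ put $\hat\omega=(\omega,1)$. Since $O\subset\omega_1+\Lambda_0$,
\begin{equation}\label{eqn:integral}
\hat\omega^2=-1\quad\mbox{and}\quad\hat\omega\cdot\hat\omega'\in\ZZ\qquad\mbox{for all }\omega,\omega'\in O.
\end{equation}
For each chamber, $\hat\omega_1,\hat\omega_2,\hat\omega_3$ are an orthogonal basis of the complement of $F_\RR$.

\bpoint{The vector of valuations}
Let $z$ lie in the interior of a chamber which has a model, with $z\cdot\omega_2\neq0$. Put
$$w_i=c_i\ \mbox{ if }z\cdot\omega_i>0,\qquad w_i=c_i-1\ \mbox{ if }z\cdot\omega_i<0.$$
If all three $w_i$ are nonzero, define $y\in\Lambda_\RR\oplus\RR$ by
$$y\cdot\lambda=\val\phi(\lambda)\ \ (\lambda\in F),\qquad y\cdot\hat\omega_i=\val w_i.$$
In that case $c_1\neq0$ and $c_3\neq1$, so every facet can be crossed.

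Crossing a facet does not change $y$. This is clear for the roots of $F$, and for $C_1$ and $C_2$. The reflection $R_\Gamma$ sends $(\omega_1,\omega_2,\omega_3)$ to $(\omega_3+f,\omega_2,\omega_1-f)$, and sends $\lambda\in F$ to $\lambda+(\lambda\cdot f)\Gamma$. Since $y\cdot\Gamma=\val(c_1^+/c_1)$, this matches the formulas of Proposition \ref{prop:moves}({\em b}).

Let $\mathcal W$ be the wedge $z\cdot\omega_1<0$, $z\cdot\omega_2<0$ in the closed positive cone, where the $\omega_i$ are those of the first model. We have
$$\xi'\cdot C_1=0\qquad\mbox{and}\qquad\xi'\cdot C_2=m-\tfrac52\kappa<0,$$
so $\xi'\in\mathcal W$. This is where the hypothesis on $\kappa$ is used.

Call a segment from $z_0$ to a point of $\mathcal W$ {\em general} if, apart from $z_0$, none of its points lies on two of the mirrors and hyperplanes $\omega^\perp$ ($\omega\in O$), and it is contained in none of them. These hyperplanes are locally finite in the open cone.

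\bpoint{Proposition}\label{prop:walk}
{\em Every chamber through which a general segment passes has a model, and the $w_i$ are nonzero all along the segment. The vector $y$ starts at $z_0$. It can change only when a hyperplane $\omega^\perp$ is crossed, and then only by orthogonal projection to $\hat\omega^\perp$. Moreover:
\begin{itemize}
\item[($*$)] $y$ lies in the open positive cone, and $y\cdot\hat\omega$ has the same sign as $z_0\cdot\omega$ for each $\omega\in O$ whose hyperplane the segment has not yet met.
\end{itemize}}

\bpf
The roots of $\Lambda_0$ orthogonal to $z_0$ lie in $F$ or in $A$. So the first chamber gets a model from Proposition \ref{prop:moves}({\em a}), which permutes the $c_i$ along with the $\omega_i$. By \eqref{eqn:c} and the definition of $\mathcal W$, the $w_i$ are $1$, $-1-\tau_0/\gamma$ and $-1-\tau_0/\gamma$. These have valuation zero. With \eqref{eqn:period} this gives $y=z_0$, and ($*$) holds.

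It remains to see what happens at a point $z$ inside a chamber, where $z\cdot\omega_2$ changes sign. The segment meets $\omega_2^\perp$ only once, so $\val w_2\neq0$ by ($*$). The new value $w_2\pm1$ is therefore nonzero, and its valuation is $\min(\val w_2,0)$. Thus $y$ is either unchanged or projected to $\hat\omega_2^\perp$. Projection along a vector of negative square preserves the open positive cone.

Suppose that $y$ is projected, and that $\omega^\perp$ has not yet been met. If $\hat\omega\cdot\hat\omega_2=0$, then $y\cdot\hat\omega$ does not change. Otherwise, by \eqref{eqn:integral}, the plane spanned by $\hat\omega$ and $\hat\omega_2$ is not negative definite. So $\hat\omega$ has constant sign on the part of $\hat\omega_2^\perp$ in the open positive cone. That part contains both $z$ and the new $y$, which proves ($*$). \epf

\point
{\em Proof of Proposition \ref{prop:nef}.}
Suppose that $\rho$ is an irreducible curve on $X$ with $\xi'\cdot\rho<0$.

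\smallskip
{\em Step 1: $\rho$ is a $(-2)$-curve, and $\rho\in\Lambda_0$.}
Choose a square-zero class $\zeta\in\mathcal W$ near $\xi'$, with $\zeta\cdot\rho<0$, such that the segment from $z_0$ to $\zeta$ is general. Since chambers have finite volume, we may assume that $\zeta$ lies in the closure of none of them. The segment then passes through infinitely many chambers. They are convex and locally finite, so projectively they shrink to $\zeta$. Their square-zero classes $f_1,f_2,\ldots$ therefore satisfy $f_j\cdot\rho<0$ for large $j$.

By Proposition \ref{prop:walk} and Lemma \ref{lem:interior}({\em a}), each $f_j$ is a $W(X)$-translate of a nef class on $X$. Hence $\rho$ is a $(-2)$-curve.

Any two consecutive terms of $z_0,f_1,f_2,\ldots$ lie in the lattice $F$ of one of these chambers, and $z_0\cdot\rho\geq0$. So one such $F$ contains a nonzero class of the closed positive cone orthogonal to $\rho$. Lemma \ref{lem:interior}({\em b}) gives $\rho\in\Lambda_0$.

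\smallskip
{\em Step 2: the position of $\rho$.}
We use the notation of the first model. Write $\rho=\rho_F+\rho_A$, and put $j_i=\rho\cdot\omega_i\in\ZZ$. The class $C_1=B_2$ is a curve on $X$ orthogonal to $\xi'$, so $\rho\cdot C_1\geq0$. If $\rho\cdot C_1\geq2$, then $\rho+C_1$ would be effective of nonnegative square, and so nonnegative on $\xi'$. Hence $j_1-j_2=\rho\cdot C_1\in\{0,1\}$.

Suppose that $\rho_A=0$. Then $z_0\cdot\rho=0$, by Lemma \ref{lem:interior}({\em c}) and \eqref{eqn:period}. So $\rho$ is $B_1$ or a $(-2)$-curve of $S$, and $\xi'$ is nonnegative on these. Hence $\rho_A\neq0$. It follows that $\rho_F^2\geq0$, and as $z_0\cdot\rho\geq0$, the class $\rho_F$ lies in the closed positive cone.

Therefore $\xi'\cdot\rho_A<0$. The $A$-component of $\xi'$ is a negative multiple of $\omega_3$, so $j_3>0$. Consequently $j_2<0$ and $j_1\leq0$. If $\rho_F=0$ this forces $\rho=C_2$, which contradicts Proposition \ref{prop:moves}({\em a}) and \eqref{eqn:c}. Thus $z_0\cdot\rho>0$.

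The foot of the perpendicular from $z_0$ to $\rho^\perp$ is $z_0+\frac12(z_0\cdot\rho)\rho$. It lies in $\mathcal W$ if $j_1<0$. If $j_1=0$ it lies on the side $\omega_1^\perp$ of $\mathcal W$, which is then perpendicular to $\rho^\perp$. In both cases we can choose $z_1\in\rho^\perp\cap\mathcal W$ near the foot, so that the segment from $z_0$ to $z_1$ is general.

A vector orthogonal to $\rho$ takes the same value on $z_0$ and on the foot. By local finiteness we may therefore also arrange that
\begin{itemize}
\item[($**$)] no vector of square $-\frac23$ in $\frac13\Lambda\cap\rho^\perp$ is strictly positive at one end of the segment and strictly negative at the other.
\end{itemize}

\smallskip
{\em Step 3: $y\cdot\rho>0$ all along this segment.}
This holds at the start. Suppose that $y$ is projected to $\hat\omega^\perp$ at a point $z$, and put $j=\omega\cdot\rho\in\ZZ$. Note that $z\cdot\omega=0$ and $z\cdot\rho>0$.

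If $j=0$, then $y\cdot\rho$ does not change. If $|j|\geq2$, then $\hat\omega$ and $\rho$ span an indefinite plane. As in Proposition \ref{prop:walk}, the new $y\cdot\rho$ then has the sign of $z\cdot\rho$.

If $j=\pm1$, put $\omega'=R_\rho\omega=\omega+j\rho$. The vector $j(\omega+\omega')$ has square $-\frac23$, is orthogonal to $\rho$, and is positive on $z$. By ($**$) it is nonnegative on $z_0$. Since $2j\omega'=j(\omega+\omega')+\rho$, the vector $j\omega'$ is positive on both $z_0$ and $z$. So its hyperplane has not been met, and ($*$) gives $y\cdot\rho=j\,y\cdot\hat\omega'>0$ for the new $y$.

\smallskip
{\em Step 4: conclusion.}
At $z_1$ the segment reaches a facet of a chamber, whose root $\pm\rho$ belongs to $\Phi$. If this root lies in the lattice $F$ of the chamber, then $\phi(\rho)=1$ by Lemma \ref{lem:interior}({\em c}). If it is $C_i$ then $w_i=w_{i+1}$, and if it is $\Gamma$ then $c_1^+=c_1$, by Proposition \ref{prop:moves}. In every case $y\cdot\rho=0$, contradicting Step 3.

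This proves Proposition \ref{prop:nef}, and with it Theorems \ref{thm:five} and \ref{thm:main}. \epf

\end{document}
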